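# A short proof of Sevostyanov's theorem on Whittaker vectors for quantum groups at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sevostyanov proved that a reduced quantum group $U_\eta$ at an $m$-th root of unity contains a distinguished subalgebra of dimension $m^{\frac12\dim\mathcal O}$, for which every nonzero finite-dimensional module has Whittaker vectors. We give a short proof, under a weaker hypothesis on $m$. It consists of one double coset computation and one induction on eigenvectors. In a supplement we show that every such module is free over this subalgebra, which gives the De Concini–Kac–Procesi divisibility for all good odd $m$.

## 1. Introduction

Let $G$ be a simply connected complex simple group, and $U$ its De Concini–Kac quantum group at a primitive $m$-th root of unity. A character $\eta$ of the central subalgebra $Z_0$ determines a finite-dimensional quotient $U_\eta$ and a conjugacy class $\mathcal O\subset G$.

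The main theorem of [S18] (Theorem 7.5 in the arXiv version) has three parts. The quantum coadjoint action brings $\eta$ to a normal form $\xi$. Every nonzero finite-dimensional module then has Whittaker vectors for every character of an explicit subalgebra $U_\xi(\mathfrak m_-)$. This subalgebra, an analogue of Premet's [Pr], has dimension $m^{\frac12\dim\mathcal O}$.

**The known proof.** The only proof I know is that of [S18]; see also the monograph [S21, Ch. 6]. It obtains the normal form from transversal slices and an earlier factorization theorem in $G$. It obtains Whittaker vectors in four steps:

1. It computes the Jacobson radical of $U_\xi(\mathfrak m_-)$.
2. It uses coproducts of root vectors in a Drinfeld twist of $U$ to define an action of a subalgebra of the small quantum group.
3. It identifies Whittaker vectors with the invariants of that action.
4. It computes a second Jacobson radical.

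**What is new.**

- The normal form follows from one double coset identity (Lemma 2), proved directly. No slice is used.
- The four steps above are replaced by an induction as in Lie's theorem, followed by applying one element $K_\mu$. No Hopf structure, R-matrix or radical is used.
- The proof covers every $m$ allowed in [S18], and also every good odd $m$.
- Section 4, which the main proof does not need, shows that the space of Whittaker vectors in $V$ has dimension exactly $m^{-\frac12\dim\mathcal O}\dim V$. The resulting divisibility was conjectured in [DKP]. Kremnizer [Kr] outlined a proof for unipotent classes, and [S21] proves it, under a condition on $m$, using Zhelobenko operators.

**What is quoted.** No result proved in [S18] is used. We quote standard structure theory, and the constructions of the objects named in the statement: Lusztig's strata and Sevostyanov's ordering of the roots. We also quote formula (4) for the dimension of a conjugacy class in a stratum, exactly as [S18] does. That formula was checked case by case in [S14] and is not reproved here. Its only use is to rewrite an exponent $|M|$ as $\frac12\dim\mathcal O$.

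## 2. Setting and statement

Fix a maximal torus $H\subset G$, with roots $\Delta$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Short roots have $(\alpha,\alpha)=2$. Let $x_\alpha:\mathbb C\to N_\alpha$ be the root subgroups, and let $\dot w\in G$ represent $w\in W$.

An ordering of a positive system is *normal* if $\alpha+\beta$ lies between $\alpha$ and $\beta$ whenever all three are positive roots. For a segment $S$ of a normal ordering, $N_S=\prod_{\alpha\in S}N_\alpha$ is a group, and its elements factor uniquely in any prescribed order.

Let $m>1$ be odd, and prime to $3$ in type $G_2$. Let $\varepsilon$ be a primitive $m$-th root of unity. Each $(\alpha,\alpha)$ is a unit modulo $m$, so every homomorphism $Q\to\mathbb Z/m$ has the form $(\mu,\cdot)$ with $\mu\in P$.

### 2.1. The quantum group

Let $U=U_\varepsilon(\mathfrak g)$ be the simply connected quantum group. A normal ordering $\beta_1<\dots<\beta_D$ of the positive roots $\Delta_+$ gives root vectors $E_\beta,F_\beta$, with $F_\beta K_\mu=\varepsilon^{(\mu,\beta)}K_\mu F_\beta$ for $\mu\in P$. We use three standard facts; see [DKP, §§3, 4, 6] and [CP, Ch. 9].

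**(Q1)** The monomials $E_{\beta_1}^{a_1}\cdots E_{\beta_D}^{a_D}K_\mu F_{\beta_D}^{c_D}\cdots F_{\beta_1}^{c_1}$ form a basis of $U$. The elements $E_\beta^m,F_\beta^m,K_\mu^m$ generate a central subalgebra $Z_0$. For $\zeta\in\operatorname{Spec}Z_0$, the monomials with exponents less than $m$, and with $\mu$ running over representatives of $P/mP$, form a basis of $U_\zeta=U/U\ker\zeta$.

**(Q2)** For $\alpha<\beta$, the element $F_\alpha F_\beta-\varepsilon^{(\alpha,\beta)}F_\beta F_\alpha$ is a linear combination of monomials $F_{\delta_1}\cdots F_{\delta_k}$ with $\alpha<\delta_i<\beta$ and $\sum\delta_i=\alpha+\beta$.

**(Q3)** There is a finite unramified covering $\pi$ of the big cell $G^0=N_-HN_+$ by $\operatorname{Spec}Z_0$. With the $x_\alpha$ suitably normalized,
$$\pi(\zeta)\in x_{-\beta_D}\big(\zeta(F_{\beta_D}^m)\big)\cdots x_{-\beta_1}\big(\zeta(F_{\beta_1}^m)\big)\,t_\zeta^2\,N_+, \tag{1}$$
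where $t_\zeta\in H$ has coordinates $\zeta(K_\mu^m)$. The orbits of the quantum coadjoint group $\mathcal G$ are the connected components of the sets $\pi^{-1}(\mathcal O)$, for conjugacy classes $\mathcal O$. Each therefore maps onto the connected variety $\mathcal O\cap G^0$. Every $\tilde g\in\mathcal G$ induces isomorphisms $U_\zeta\to U_{\tilde g\zeta}$.

### 2.2. Strata and the segment $M$

Lusztig partitions $G$ into strata $G_{\mathcal C}$, indexed by a set $C(W)$ of conjugacy classes of $W$; see [Lu, §5] and [S14, §4]. For any Borel subgroup $B\supset H$ and any $w\in\mathcal C$ of minimal length, $G_{\mathcal C}$ is the union of the classes of least dimension among those meeting $B\dot wB$.

Fix $\mathcal C\in C(W)$ and $s\in\mathcal C$. Our $s$ is the $s^{-1}$ of [S18]. Following Carter, write
$$s=\sigma_1\sigma_2,\qquad \sigma_1=s_{\gamma_1}\cdots s_{\gamma_n},\qquad \sigma_2=s_{\gamma_{n+1}}\cdots s_{\gamma_r}.$$
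Here $\Gamma=\{\gamma_1,\dots,\gamma_r\}$ is a linearly independent set of roots, and the roots within each factor are mutually orthogonal. Note that $\sigma_jsσ_j=s^{-1}$. So $s^{-1}\in\mathcal C$, and each $\sigma_j$ preserves the set $\Delta_0$ of roots fixed by $s$.

The theorem concerns the normally ordered positive system $\Delta^s_+$ defined in [S11, Prop. 5.1]. Put $I_j=\{\alpha\in\Delta_+^s:\sigma_j\alpha\notin\Delta^s_+\}$. The ordering consists of three consecutive segments $X,M,Y$, where $M$ is the segment $\Delta_{\mathfrak m_+}$ of [S18]. It has the following properties.

- **(R1)** The roots $\gamma_1<\dots<\gamma_r$ lie in $M$.
- **(R2)** $I_1\cap I_2=\emptyset$, $\ X\subset I_1$, $\ Y\subset I_2\cup\Delta_0$ and $M\cap\Delta_0=\emptyset$.
- **(R3)** For $\alpha<\beta$ in $M$, the sum $\alpha+\beta$ is not a nonnegative integer combination of the $\gamma_i$ lying strictly between $\alpha$ and $\beta$.

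Moving the first root of a normal ordering to the end and changing its sign gives a normal ordering of another positive system. So we have three normally ordered positive systems
$$\Delta'_+=(-Y,X,M),\qquad \Delta^s_+=(X,M,Y),\qquad \Delta_+=(M,Y,-X). \tag{2}$$
Call their Borel subgroups $B'$, $B^s$ and $B$. As in [S18], we use $\Delta_+$ in §2.1; this is arranged by conjugating all the data by an element of $W$. Thus $M=\{\beta_1,\dots,\beta_\nu\}$, where $\nu=|M|$.

By the construction of the ordering,
$$2\nu=|\Delta|-|\Delta_0|-\ell(s)+r, \tag{3}$$
where $\ell$ is the length for $\Delta^s_+$. By [S14, Thm. 5.2], $\Delta^s_+$ can be chosen so that every class $\mathcal O\subset G_{\mathcal C}$ has
$$\operatorname{codim}\mathcal O=\ell(s)+|\Delta_0|+\operatorname{rank}G-r. \tag{4}$$
We make this choice.

### 2.3. The generators

For a homomorphism $\kappa:Q\to P$, put
$$f_\beta=K_{\kappa\beta}F_\beta,\qquad \langle\alpha,\beta\rangle=(\alpha,\beta)+(\alpha,\kappa\beta)-(\kappa\alpha,\beta).$$
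Then (Q2) holds for the $f_\beta$, with $\varepsilon^{\langle\alpha,\beta\rangle}$ in place of $\varepsilon^{(\alpha,\beta)}$. Also, $f_\beta^m$ is a nonzero multiple of $K_{\kappa\beta}^mF_\beta^m$. Call $\kappa$ *admissible* if
$$\langle\gamma_i,\gamma_j\rangle\equiv0\pmod m\qquad\text{for all } i<j .$$

**The generators of [S18] are admissible.** There $m$ is prime to a certain denominator $d$, and one chooses a multiple $e$ of $d$ with $e\equiv1\pmod m$. The map $\kappa$ satisfies
$$(\alpha,\kappa\beta)-(\kappa\alpha,\beta)=e\left(\tfrac{1+s}{1-s}\alpha,\beta\right)\qquad\text{for }\alpha,\beta\in\mathbb Z\Gamma.$$
Take $x\in\mathbb R\Gamma$ with $x-sx=\gamma_i$. Apply $s_{\gamma_r},\dots,s_{\gamma_1}$ to $x$ in turn. Each step subtracts a multiple of the corresponding root. Linear independence forces $(x,\gamma_j)=0$ for $j>i$. Since $\frac{1+s}{1-s}\gamma_i=2x-\gamma_i$, we get $\langle\gamma_i,\gamma_j\rangle=(1-e)(\gamma_i,\gamma_j)\equiv0$.

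The following statement therefore contains the theorem of [S18].

> **Theorem A.** Let $\kappa$ be admissible. Let $\eta\in\operatorname{Spec}Z_0$, and suppose the class $\mathcal O$ of $\pi(\eta)$ lies in $G_{\mathcal C}$.
>
> **(i)** There is $\tilde g\in\mathcal G$ such that $\xi=\tilde g\eta$ satisfies $\xi(f_{\gamma_i}^m)=a_i\ne0$ for all $i$, and $\xi(f_\beta^m)=0$ for $\beta\in M\setminus\Gamma$.
>
> **(ii)** Let $A=U_\xi(\mathfrak m_-)$ be the subalgebra of $U_\xi$ generated by the $f_\beta$, $\beta\in M$. Its simple modules are exactly the $m^r$ characters
> $$\chi(f_{\gamma_i})=c_i\quad(c_i^m=a_i),\qquad \chi(f_\beta)=0\quad(\beta\in M\setminus\Gamma).$$
> For each such $\chi$ and each nonzero finite-dimensional $U_\xi$-module $V$, the space of Whittaker vectors $V_\chi=\operatorname{Hom}_A(\mathbb C_\chi,V)$ is nonzero.
>
> **(iii)** $\dim A=m^\nu=m^{\frac12\dim\mathcal O}$.
>
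> Hence (ii) and (iii) also hold for $U_\eta$, its subalgebra $\tilde g^{-1}A$ and the characters $\chi\circ\tilde g$.

## 3. Proof of Theorem A

### 3.1. The normal form

The first lemma is well known; compare [EG].

**Lemma 1.** *The class $\mathcal O$ meets $B^s\dot wB^s$ for every $w\in\mathcal C$.*

*Proof.* Write $[w]=B^s\dot wB^s$. The claim holds for $w$ of minimal length. By [GP, Thm. 3.2.9], any $w$ can be brought to minimal length by conjugations by simple reflections that never increase the length. So suppose that $t$ is a simple reflection, $y=twt\ne w$, $\ell(y)\le\ell(w)$, and $\mathcal O$ meets $[y]$.

If $\ell(y)<\ell(w)$, then $[w]=[t][y][t]\supset\dot t[y]\dot t^{-1}$. If the lengths are equal, then $[y]$ and $[w]$ are $[t][z]$ and $[z][t]$ in some order, for some $z\in W$. In both cases every element of $[y]$ is conjugate to an element of $[w]$. ∎

Put $u=x_{-\gamma_r}(1)\cdots x_{-\gamma_1}(1)$.

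**Lemma 2.** $B'uB=B'\dot s^{-1}B$.

*Proof.* Write $u=u_2u_1$, where $u_1=x_{-\gamma_n}(1)\cdots x_{-\gamma_1}(1)$. We first show that
$$u_1\in N_M\dot\sigma_1B,\qquad u_2\in B'\dot\sigma_2N_M. \tag{5}$$

For $k\le n$, let $C_k$ be the group generated by the $N_\delta$ for roots
$$\delta\in\mathbb Z\gamma_1+\dots+\mathbb Z\gamma_{k-1}+\mathbb Z_{>0}\gamma_k.$$
By the commutator formula, $C_k$ is normalized by $N_{\pm\gamma_i}$ for $i<k$.

We check that $C_k\subset B$. Since $\gamma_1,\dots,\gamma_k$ are orthogonal, comparing lengths shows that such a root $\delta$ is $\gamma_k$ or $\gamma_k\pm\gamma_i$ with $i<k$. Suppose that $\alpha=\gamma_i-\gamma_k$ lies in $\Delta_+$. Then $\alpha+\gamma_k=\gamma_i$ gives $\alpha<\gamma_i<\gamma_k$. As $M$ is an initial segment of $\Delta_+$, we get $\alpha\in M$, contradicting (R3). So every such $\delta$ lies in $\Delta_+$.

Let $L_k\subset N_M$ be generated by $N_{\gamma_1},\dots,N_{\gamma_k}$. By the Bruhat decomposition of $SL_2$, we may choose $\dot s_\gamma\in\langle N_\gamma,N_{-\gamma}\rangle$ with $x_{-\gamma}(1)\in N_\gamma\dot s_\gamma N_\gamma$. Put $w_k=\dot s_{\gamma_k}\cdots\dot s_{\gamma_1}$. Then
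$$x_{-\gamma_k}(1)\,L_{k-1}w_{k-1}B\ \subset\ N_{\gamma_k}\dot s_{\gamma_k}C_kL_{k-1}w_{k-1}B\ =\ N_{\gamma_k}\dot s_{\gamma_k}L_{k-1}w_{k-1}B\ \subset\ L_kw_kB.$$
The last step holds because $\dot s_{\gamma_k}$ normalizes $L_{k-1}$, by orthogonality. Induction on $k$ gives the first half of (5).

In the reversed ordering of $\Delta'_+$, the segment $M$ is again initial and (R3) still holds. The same argument therefore gives $u_2^{-1}\in N_M\dot\sigma_2B'$, which is the second half.

By (5), $u\in B'\dot\sigma_2N_M\dot\sigma_1B$. Factor the middle element with the roots of $M\setminus I_2$ on the left and those of $M\cap I_2$ on the right. By (R2),
$$\sigma_2(M\setminus I_2)\subset\Delta^s_+\setminus(I_2\cup\Delta_0)\subset X\cup M\subset\Delta'_+,$$
$$\sigma_1(M\cap I_2)\subset\Delta^s_+\setminus I_1\subset M\cup Y\subset\Delta_+.$$
So the left factors pass through $\dot\sigma_2$ into $B'$, and the right factors pass through $\dot\sigma_1$ into $B$. Hence $u\in B'\dot\sigma_2\dot\sigma_1B=B'\dot s^{-1}B$. ∎

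**Proof of (i).** Put $N'=N_{(-Y)\cup X}=N_{-\beta_D}\cdots N_{-\beta_{\nu+1}}$. From (2),
$$B^s=(B^s\cap B)N_X,\qquad N_X\subset B',\qquad B'=(HN_M)N',\qquad HN_M\subset B.$$

By Lemma 1, $\mathcal O$ meets $\dot s^{-1}B^s$. Conjugating by an element of $N_X$ moves a point of this intersection into
$$N_X\dot s^{-1}B\subset B'\dot s^{-1}B=B'uB.$$
Conjugating next by an element of $HN_M$ moves it into $N'uB$. Both conjugating elements lie in $B^s$, so we obtain
$$g\in\mathcal O\cap N'uB\cap B^s\dot s^{-1}B^s. \tag{6}$$

In particular $g\in G^0$. By (Q3), some $\xi\in\mathcal G\eta$ has $\pi(\xi)=g$. Comparing (6) with the unique factorization (1) gives $\xi(F_\beta^m)=1$ for $\beta\in\Gamma$, and $\xi(F_\beta^m)=0$ for $\beta\in M\setminus\Gamma$. Since $f_\beta^m$ is $F_\beta^m$ times a unit of $Z_0$, part (i) follows. ∎

### 3.2. Whittaker vectors

**Proof of (ii).** Write $f_k=f_{\beta_k}$. Let $V$ be any nonzero finite-dimensional $A$-module. We show by induction on $k\le\nu$ that $f_1,\dots,f_k$ have a common eigenvector in $V$.

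Let $v$ be any common eigenvector of $f_1,\dots,f_{k-1}$. Those $f_j$ among them with $\beta_j\notin\Gamma$ are nilpotent, so they kill $v$. For $j<k$, each monomial in the relation (Q2) for $f_j,f_k$ involves only $f_{j+1},\dots,f_{k-1}$. By (R3) it has a factor whose root is not in $\Gamma$, so it kills $v$. Thus
$$f_jf_kv=\varepsilon^{\langle\beta_j,\beta_k\rangle}f_kf_jv\qquad(j<k). \tag{7}$$

- Suppose $\beta_k\notin\Gamma$. By (7), $f_k$ takes each common eigenvector of $f_1,\dots,f_{k-1}$ to another one or to zero. Since $f_k^m=0$, the sequence $v,f_kv,f_k^2v,\dots$ has a last nonzero term, which is the required vector.
- Suppose $\beta_k\in\Gamma$. For each $j<k$, either $f_jv=0$, or $\beta_j\in\Gamma$ and the scalar in (7) is $1$. So $f_k$ preserves the joint eigenspace containing $v$, and has an eigenvector in it.

This completes the induction. So $V$ contains a vector $v\neq0$ on which $A$ acts by one of the listed formulas, with some values $c_i$. In particular, every simple $A$-module has the listed form.

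Now let $V$ be a $U_\xi$-module. The vector $K_\mu v$ is again a common eigenvector, with $c_i$ replaced by $\varepsilon^{(\mu,\gamma_i)}c_i$.

Modulo $m$, the matrix $\langle\gamma_i,\gamma_j\rangle$ is triangular, with the units $(\gamma_i,\gamma_i)$ on the diagonal. Hence integer combinations of the homomorphisms $\langle\gamma_i,\cdot\rangle:Q\to\mathbb Z/m$ take arbitrary prescribed values on $\Gamma$. Each such combination equals $(\mu,\cdot)$ for some $\mu\in P$. So the vectors $K_\mu v$ realize all $m^r$ tuples $(c_i)$.

Taking $V=U_\xi$ shows, finally, that each listed formula does define a character. ∎

**Proof of (iii).** By (Q2), the monomials $f_\nu^{k_\nu}\cdots f_1^{k_1}$ with $0\le k_j<m$ span $A$. By (Q1) they are independent. Finally, (3) and (4) give $2\nu=\dim\mathcal O$. ∎

This proves Theorem A.

**Remark (good $m$).** An admissible $\kappa$ exists whenever the odd integer $m$ is *good*. This is no condition in classical types. It means $3\nmid m$ in exceptional types, and also $5\nmid m$ in type $E_8$.

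Indeed, $\mathbb Z\Gamma$ is the lattice of a closed root subsystem, so the torsion of $Q/\mathbb Z\Gamma$ involves only bad primes [SS, I.4]. Every homomorphism $\mathbb Z\Gamma\to\mathbb Z/m$ therefore extends to $Q$. Choose $\mu_i\in P$ with $(\mu_i,\gamma_j)\equiv\delta_{ij}$. Then
$$\kappa\beta=\sum_{i<j}(\gamma_i,\gamma_j)(\mu_i,\beta)\,\mu_j$$
is admissible.

## 4. Supplement: freeness

> **Theorem B.** Let $\kappa$ be admissible, and let $\xi$ be as constructed in §3.1. Every finite-dimensional $U_\xi$-module $V$ is free over $A$, and
> $$\dim V=m^{\frac12\dim\mathcal O}\dim V_\chi$$
> for every character $\chi$ of $A$. In particular, for good odd $m$ and every $\eta$, the dimension of every finite-dimensional $U_\eta$-module is divisible by $m^{\frac12\dim\mathcal O}$.

The idea is to deform $V$ along the orbit of $\xi$, as in the theory of Poisson orders [BG]. Lemma 3 plays the role of the centralizer condition in Premet's support variety argument [Pr].

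We need one more standard fact. The $\mathcal G$-orbits are the symplectic leaves of $\operatorname{Spec}Z_0$, and Hamiltonian derivations of $Z_0$ extend to $U$; see [DKP, §7] and [DP]. Consequently:

**(Q4)** Every tangent vector to $\mathcal G\xi$ at $\xi$ has the form $z\mapsto\xi(\partial z)$, for a derivation $\partial$ of $U$ preserving $Z_0$.

We also need the way $\Delta^s_+$ is defined in [S11, §5] and [S14, §3]. There is an $s$-stable orthogonal decomposition $\mathbb R\Delta=\bigoplus_{i\ge0}\mathfrak h_i$, with $\mathfrak h_0$ the fixed space of $s$. For $i\ge1$, the operator $s+s^{-1}$ acts on $\mathfrak h_i$ by a scalar $\lambda_i<2$. The *level* of a root $\alpha$ is the largest $i$ with $\alpha\not\perp\mathfrak h_i$. There are vectors $h_i\in\mathfrak h_i$ such that a root $\alpha$ of level $i$ lies in $\Delta^s_+$ if and only if $(\alpha,h_i)>0$.

**Lemma 3.** *An element $g\in B^s\dot s^{-1}B^s$ fixes no nonzero $x\in\operatorname{Lie}N_M$.*

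*Proof.* Suppose it does. The span of the root spaces for $\Delta^s_+\setminus\Delta_0$ is $B^s$-stable and contains $x$. After conjugating, we may assume that $x\neq 0$ lies in this span and that $\operatorname{Ad}(b)x=\operatorname{Ad}(\dot s)x$ with $b\in B^s$.

Let $i\ge1$ be the least level of a root occurring in $x$. Let $S$ be the set of roots of level $i$ occurring in $x$. For $h\in\mathfrak h_i$ near $h_i$ and $c\ge0$, consider the roots of $\Delta^s_+$ that have level greater than $i$, or have level $i$ and satisfy $(\alpha,h)\ge c$. Their root spaces span a $B^s$-stable subspace. This subspace therefore contains $x$ exactly when it contains $\operatorname{Ad}(\dot s)x$. Since $s$ preserves levels,
$$\min_{\alpha\in S}(\alpha,h)=\min_{\alpha\in S}(s\alpha,h)>0.$$

Take $h$ generic near $h_i$. Let $c$ be this common minimum, attained on the left at $\alpha$ and on the right at $\alpha'$. By genericity, $\alpha-s\alpha'\perp\mathfrak h_i$. Hence
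$$\lambda_ic=(s\alpha,h)+(s^{-1}\alpha,h)=(s\alpha,h)+(\alpha',h)\ge2c,$$
which contradicts $\lambda_i<2$. ∎

**Lemma 4.** *The functions $z_j=f_j^m-\xi(f_j^m)$, $1\le j\le\nu$, have independent differentials on $\mathcal G\xi$ at $\xi$.*

*Proof.* Let $g=\pi(\xi)$, as in (6). By (1), the functions $F_\beta^m$, $\beta\in M$, define a submersion $G^0\to\mathbb C^\nu$ whose fibre through $g$ is $N'gB$. Its restriction to $\mathcal O$ is a submersion at $g$ provided that
$$(1-\operatorname{Ad}g^{-1})\mathfrak g+\operatorname{Ad}(g^{-1})\operatorname{Lie}N'+\operatorname{Lie}B=\mathfrak g.$$
A vector Killing-orthogonal to the left side is fixed by $g$, and is orthogonal to $\operatorname{Lie}N'+\operatorname{Lie}B$. It thus lies in $\operatorname{Lie}N_M$, and is zero by Lemma 3. So the $dF_\beta^m$, $\beta\in M$, are independent on $T_\xi(\mathcal G\xi)$.

Suppose $\sum_{\beta\in M}b_\beta\,df_\beta^m=0$ on this tangent space. For $h\in\operatorname{Lie}H$, lift the curve $e^{\tau h}ge^{-\tau h}$ to a curve through $\xi$. Along it the $K_\mu^m$ are constant, and $f_\beta^m$ is multiplied by $e^{-\tau\beta(h)}$. Hence $\sum_ib_{\gamma_i}a_i\gamma_i(h)=0$ for all $h$, and so all $b_{\gamma_i}$ vanish.

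For $\beta\in M\setminus\Gamma$ we have $\xi(F_\beta^m)=0$, so $df_\beta^m$ is a nonzero multiple of $dF_\beta^m$ at $\xi$. The remaining $b_\beta$ therefore vanish too. ∎

**Proof of Theorem B.**

*Step 1: $V$ has finite projective dimension over $A$.* By Lemma 4 and (Q4), there are derivations $\partial_1,\dots,\partial_\nu$ of $U$, preserving $Z_0$, with $\xi(\partial_iz_j)=\delta_{ij}$. Let $U$ act on $\widehat V=V[[t_1,\dots,t_\nu]]$ through the algebra homomorphism
$$\exp\Big(\sum_i t_i\partial_i\Big):U\to U[[t_1,\dots,t_\nu]].$$
Then $z_j$ acts by a scalar power series $t_j+(\text{terms of degree}\ge2)$. So $z_1,\dots,z_\nu$ is a regular sequence on $\widehat V$, with quotient $V$.

Let $R\subset U$ be generated by $f_1,\dots,f_\nu$. By (Q1) and (Q2), $R$ is free over $Z=\mathbb C[z_1,\dots,z_\nu]$, and $R/(z_1,\dots,z_\nu)=A$. They also show that $R$ is an iterated Ore extension of $\mathbb C$, so it has finite global dimension [MR, 7.5.3].

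Take a projective resolution of $\widehat V$ over $R$ of finite length, and reduce it modulo the $z_j$. The homology of the reduced complex is $\operatorname{Tor}^Z_*(\mathbb C,\widehat V)$. By regularity, this is $V$ in degree zero and vanishes in other degrees. So the reduced complex is a projective resolution of $V$ over $A$ of finite length.

*Step 2: $V$ is free.* By §3.2, conjugation by the $K_\mu$ permutes the simple $A$-modules transitively. So all nonzero projective $A$-modules have the same Loewy length, and none can embed in the radical of another. A finite minimal projective resolution of positive length would end with such an embedding. Hence $V$ is projective.

The operator $K_\mu$ identifies $V$ with its twist by the corresponding automorphism of $A$. So all indecomposable projectives occur in $V$ equally often. Each occurs once in $A$, because the simple modules are one-dimensional. Thus $V$ is free.

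*Step 3: counting Whittaker vectors.* Freeness gives $\dim V_\chi=m^{-\nu}\dim V\cdot\dim A_\chi$. Apply this to $V=U_\xi^*$, the dual of the right regular module. Here $V_\chi=(U_\xi\otimes_A\mathbb C_\chi)^*$. By (Q1), $U_\xi$ is a free right $A$-module, so this space has dimension $m^{-\nu}\dim U_\xi$. Hence $\dim A_\chi=1$, which proves the formula.

The last assertion follows from the Remark in §3 and the isomorphism $U_\eta\cong U_\xi$. ∎
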